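\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tail}{Tail}

\begin{document}
\allowdisplaybreaks
\title[The inhomogeneous Dirichlet problem in nonsmooth domains]{A two-sided estimate for the inhomogeneous fractional Dirichlet problem in nonsmooth domains}
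\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the exterior data for which the solution to the Dirichlet problem for a symmetric L\'evy operator of order $2s$ has a prescribed modulus of continuity, up to and including $t^s$. The domain only has to satisfy an exterior condition. It may have corners, and for moduli weaker than $t^s$ the usual Dini assumption is relaxed. The criterion compares a truncated singular integral of the datum with the part of a half-space that the domain leaves out. All estimates are uniform as $s\to1$ and include $s=1$.
\end{abstract}

\maketitle

\section{Introduction}

Symmetric L\'evy operators are the operators of the form
\begin{equation}\label{eq:op}
Lu(x)=-\tr\big(QD^2u(x)\big)+\mathrm{p.v.}\int_{\R^d}\big(u(x)-u(x+h)\big)\nu(\mathrm{d}h),
\end{equation}
where $Q$ is a nonnegative symmetric matrix and $\nu$ is a symmetric L\'evy measure. We assume throughout that $L$ has order $2s$, $0<s\le 1$, in the sense that its Fourier symbol $\psi$ satisfies
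\begin{equation}\label{eq:order}
\lambda|\xi|^{2s}\le\psi(\xi)\le\Lambda|\xi|^{2s}.
\end{equation}
For $s<1$ this forces $Q=0$. The class contains $(-\Delta)^s$, all nondegenerate $2s$-stable operators, and the Laplacian. We are interested in the boundary regularity of solutions to
\begin{equation}\label{eq:main}
Lu=f\ \text{ in }\Omega\cap B_2,\qquad u=g\ \text{ on }\Omega^c\cap B_2,
\end{equation}
where $\Omega\subset\R^d$ is open and $f$ is bounded.

Let $d_y$ be the distance from $y$ to $\partial\Omega$. Grube \cite[Theorem 1.1]{Gru25} considered stable operators, $f=0$, open sets with an exterior Dini property, and data with $|g(y)-g(z)|\le\omega(|y-z|+d_y+d_z)$. He proved that $u$ has the modulus of continuity
\begin{equation}\label{eq:grube}
t^s\Big(1+\int_t^1\frac{\omega(r)}{r^{1+s}}\dd r\Big),
\end{equation}
and that some datum attains this modulus for the fractional Laplacian in a ball. For a given datum, however, \eqref{eq:grube} is only an upper bound. It ignores cancellations in $g$, as is pointed out in \cite{Gru25}. It also ignores that the domain may be smaller than a half-space, which improves the solution.\smallskip

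\textbf{Goal:} We look for a condition on the individual datum $g$ that is necessary and sufficient for $u$ to have a given modulus of continuity, without any assumption on $\Omega$ from the inside.\smallskip

We call $\sigma:(0,\infty)\to(0,\infty)$ an \emph{admissible modulus} if $\sigma$ is nondecreasing, $\sigma(1)=1$, and
\[
\kappa(t):=\sigma(t)/t^s
\]
is nonincreasing. We regard $g$ as a function on all of $\R^d$ and put
\[
[g]_\sigma:=\sup_{z\in\partial\Omega\cap B_1}\ \sup_{y\ne z}\frac{|g(y)-g(z)|}{\sigma(|y-z|)}.
\]
The data of \cite{Gru25} with $\omega=\sigma$ have an extension with $[g]_\sigma<\infty$, see Section \ref{sec:prelim}. Any such extension may be used.

Let $\rho:(0,\infty)\to(0,1]$ be nondecreasing. We assume that for each $z\in\partial\Omega\cap B_1$ a unit vector $n_z$ has been chosen with
\begin{equation}\label{eq:ext}
(y-z)\cdot n_z\ge-|y-z|\,\rho(|y-z|)\qquad\text{for all }y\in\overline\Omega\setminus\{z\}.
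\end{equation}
This is an exterior paraboloid property. Convex sets have it for every $\rho$. The size of $\rho$ is measured by the function
\begin{equation}\label{eq:Phi}
\Phi(\eps):=\eps\ \text{ if }\nu(\mathrm{d}h)\le\Lambda|h|^{-d-2s}\dd h,\qquad
\Phi(\eps):=\int_0^1(\eps\wedge r)\,r^{2s-2}\dd r\ \text{ otherwise}.
\end{equation}
For $\eps\le1$ the integral is comparable to $\eps$, $\eps\log(e/\eps)$, or $\eps^{2s}$ according as $s>1/2$, $s=1/2$, or $s<1/2$.

The criterion involves two measures that depend only on $L$ and a unit vector $n$. Let $P_{H_n}$ and $G_{H_n}$ be the Poisson and Green kernels of $L$ in $H_n=\{y\cdot n>0\}$. Let $V_n$ be the one-dimensional positive solution in $H_n$ with $V_n(n)=1$; for stable operators, $V_n(y)=(y\cdot n)_+^s$. We show in Section \ref{sec:half} that the limits
\begin{equation}\label{eq:KM}
K_n(\mathrm{d}y):=\lim_{h\to0+}\frac{P_{H_n}(hn,\mathrm{d}y)}{V_n(hn)},\qquad
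M_n(\mathrm{d}y):=\lim_{h\to0+}\frac{G_{H_n}(hn,\mathrm{d}y)}{V_n(hn)\,(y\cdot n)^s}
\end{equation}
exist on $\R^d\setminus\{0\}$. For $(-\Delta)^s$, $s<1$, the classical formulas give, up to constant factors,
\begin{equation}\label{eq:explicit}
K_n(\mathrm{d}y)=\frac{\1_{\{y\cdot n<0\}}}{|y\cdot n|^s|y|^d}\dd y,\qquad
M_n(\mathrm{d}y)=\frac{\1_{\{y\cdot n>0\}}}{|y|^d}\dd y.
\end{equation}
For $z\in\partial\Omega\cap B_1$ we define
\begin{align*}
T_{r,R}g(z)&:=\int_{B_R\setminus B_r}\big(g(z+y)-g(z)\big)K_{n_z}(\mathrm{d}y),\\
\beta_{r,R}(z)&:=\int_{B_R\setminus B_r}\1_{\Omega^c}(z+y)\,M_{n_z}(\mathrm{d}y).
\end{align*}
The first quantity is a truncated singular integral and keeps the sign of $g-g(z)$. The second one measures how much of the half-space $z+H_{n_z}$ is missing from $\Omega$ between the scales $r$ and $R$. We combine them in
\[
\Theta_\sigma(g;B):=\sup_{z\in\partial\Omega\cap B}\ \sup_{0<r<R\le1}\frac{|T_{r,R}g(z)|}{\kappa(r)\big(1+\beta_{r,R}(z)\big)}.
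\]

\begin{theorem}\label{th:main}
Let $d\ge1$, $s_0\in(0,1]$, and $0<\lambda\le\Lambda$. There is $\delta_0=\delta_0(d,s_0,\lambda,\Lambda)>0$ with the following property. Let $s\in[s_0,1]$, let $L$ satisfy \eqref{eq:order}, let $\Omega$ satisfy \eqref{eq:ext}, and let $\sigma$ be an admissible modulus. Assume that for some $R_0\in(0,1]$
\begin{equation}\label{eq:compat}
\int_r^R\frac{\Phi(\rho(h))}{h}\dd h\le\delta_0\Big(1+\log\frac{\kappa(r)}{\kappa(R)}\Big)\qquad\text{for all }0<r<R\le R_0.
\end{equation}
If $[g]_\sigma<\infty$, then every continuous distributional solution $u$ to \eqref{eq:main} satisfies
\begin{align}
[u]_{C^\sigma(\overline\Omega\cap B_{1/2})}&\le C\big(\Theta_\sigma(g;B_1)+[g]_\sigma+\|u\|_*\big),\label{eq:suff}\\
\Theta_\sigma(g;B_{1/2})&\le C\big([u]_{C^\sigma(\overline\Omega\cap B_1)}+[g]_\sigma+\|u\|_*\big).\label{eq:nec}
\end{align}
The constant $C$ depends only on $d,s_0,\lambda,\Lambda$, and $R_0$.
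\end{theorem}

The lower order term is
\[
\|u\|_*:=\sup_{B_2}|u|+\|\tail[u]\|_{L^\infty(\Omega\cap B_{3/2})}+\|f\|_{L^\infty(\Omega\cap B_2)},
\]
where $\tail[u](x):=\int_{|h|\ge1/2}|u(x+h)|\nu(\mathrm{d}h)$.

Condition \eqref{eq:compat} holds for all admissible $\sigma$, with the same $R_0$, under the Dini condition
\begin{equation}\label{eq:dini}
\int_0^1\frac{\Phi(\rho(h))}{h}\dd h<\infty.
\end{equation}
In this case we obtain a complete description of the exterior values of $C^\sigma$ solutions.

\begin{corollary}\label{cor:global}
Let $\Omega$ be bounded and satisfy \eqref{eq:ext} at every boundary point, and assume \eqref{eq:dini}. Let $u$ be a bounded continuous distributional solution to $Lu=0$ in $\Omega$, $u=g$ on $\Omega^c$. Extend $g$ to $\Omega$ by a nearest point projection onto $\Omega^c$. Then, for every admissible $\sigma$,
\[
\|u\|_{C^\sigma(\R^d)}\asymp\|g\|_{C^\sigma(\Omega^c)}+\Theta_\sigma(g;\R^d)
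\]
with constants independent of $\sigma$ and $g$. In particular, $u\in C^s(\R^d)$ if and only if $g\in C^s(\Omega^c)$ and, for some constant $C$,
\[
|T_{r,R}g(z)|\le C\big(1+\beta_{r,R}(z)\big)\qquad\text{for all }z\in\partial\Omega\text{ and }0<r<R\le1.
\]
If $\Omega$ also has the interior property $(y-z)\cdot n_z\le|y-z|\rho(|y-z|)$ for $z\in\partial\Omega$ and $y\in\Omega^c\setminus\{z\}$, then $\beta_{r,R}(z)$ is bounded and can be omitted.
\end{corollary}

Since the constants do not depend on $\sigma$, we may take $\sigma(h)=(h\vee t)^s$. This determines $\sup_{x,y}|u(x)-u(y)|/(|x-y|\vee t)^s$ at every scale $t\le1$, up to constant factors and the term $\sup|g|$.

If we discard both the cancellation and the term $\beta$, we recover \eqref{eq:grube}, together with a version for domains that have no Dini property.

\begin{corollary}\label{cor:modulus}
Let $\Omega$ satisfy \eqref{eq:ext} with $\rho(0+)=0$. Let $\omega$ be nondecreasing and $|g(y)-g(z)|\le\omega(|y-z|+d_y+d_z)$ for $y,z\in\Omega^c\cap\overline{B_2}$. Then every continuous distributional solution to \eqref{eq:main} has on $\overline\Omega\cap B_{1/2}$ the modulus of continuity
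\[
C\sigma_0(t)\Big(1+\int_t^1\frac{\omega(r)}{r\,\sigma_0(r)}\dd r\Big),\qquad\text{where }\ \sigma_0(t):=t^s\exp\Big(\frac1{\delta_0}\int_t^1\frac{\Phi(\rho(r))}{r}\dd r\Big).
\]
Under \eqref{eq:dini} this is comparable to \eqref{eq:grube}.
\end{corollary}

\begin{remark}\
\begin{enumerate}
\item[(i)] For stable operators, \eqref{eq:dini} corresponds to the three alternative assumptions in \cite[Theorem 1.1]{Gru25}. Here we read the $2s$-$C^{1,\mathrm{Dini}}$-property as it is defined in \cite{Gru24}, on which the proof in \cite{Gru25} rests. That definition includes the logarithm at $s=1/2$.
\item[(ii)] The term $\sup_{B_2}|u|$ does not appear in \cite{Gru25}. Some term of this kind is needed for uniformity in $s$, because the tail of the $s$-harmonic function $(x_d)_+^s$ tends to zero as $s\to1$.
\item[(iii)] Some relation between $\rho$ and $\sigma$ is unavoidable, since inward corners lower the H\"older exponent even for $g=0$. We do not claim that \eqref{eq:compat} is necessary, and we do not compute $\delta_0$.
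\end{enumerate}
\end{remark}

The next result shows on explicit data how the datum and the domain interact.

\begin{proposition}\label{prop:radial}
Let $d\ge2$, $s\in(0,1)$, and let $\Omega$ be bounded, open, and convex with $0\in\partial\Omega$. Let $g(y)=|y|^s\iota(|y|)$, where $\iota\in C^1((0,\infty))$ vanishes for large $r$, and $\iota(r)$ and $r\iota'(r)$ are bounded. The solution to $(-\Delta)^su=0$ in $\Omega$, $u=g$ on $\Omega^c$, belongs to $C^s(\overline\Omega)$ if and only if, for some $C$,
\[
\Big|\int_r^R\frac{\iota(h)}{h}\dd h\Big|\le C+C\int_r^R\Big(\frac12-\frac{|\Omega\cap\partial B_h|}{|\partial B_h|}\Big)\frac{\mathrm{d}h}{h}\qquad\text{for all }0<r<R\le1.
\]
\end{proposition}

Thus, in a ball, $\iota(r)=\sin\log r$ near $0$ gives a $C^s$ solution and $\iota=1$ does not. At a vertex of a cube both do. If $\Omega$ is given near $0$ by $x_d>|x'|\log^{-a}(1/|x'|)$ with $0<a\le1$, and $\iota(r)=\log^{-b}(1/r)$ near $0$ with $b\ge0$, then $u\in C^s(\overline\Omega)$ exactly when $b\ge a$. The bound \eqref{eq:grube} gives $C^s$ only for $b>1$. In particular, $\beta$ cannot be omitted even in convex $C^1$ domains.

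\subsection{Key idea}
As in \cite{Gru25}, we work with the inhomogeneous problem itself. The proof there takes absolute values in the Poisson integral. We instead compare $u$ with the solution in the half-space $z+H_{n_z}$ and obtain
\[
u(x)=g(z)+V_{n_z}(x-z)\,T_{r,R}g(z)+\text{error}\qquad\text{for }|x-z|\le r.
\]
The part of the half-space that is missing from $\Omega$ has two opposite effects. It makes the comparison less accurate, and it shields $x$ from the values of $u$ outside $B_R(z)$. The main work is to show that the single quantity $\beta_{r,R}(z)$ controls both. Harnack's inequality fails for general $\nu$. We replace it by a Carleson-type estimate for $K_n$ and $M_n$, which we prove by following the successive minima of the associated L\'evy process.

\subsection{Related results}
The closest earlier work is \cite{Gru25}, from which we take the problem and the class of data. H\"older continuous exterior data were treated before in \cite{AR20} and \cite[Section 2.6.7]{FR24}. For $g=0$, regularity of class $C^s$ is proved in \cite{RS14} for the fractional Laplacian, in \cite{RS16,Gru24} for stable operators, and in \cite{GR26} for the class \eqref{eq:order} with $s<1$, under the condition $\int_0^1\rho(h)^sh^{-1}\dd h<\infty$. The last article also compares $u$ with half-space solutions scale by scale. In rough sets, \cite{KLW26} gives capacitary upper bounds for the modulus of continuity and characterizes the sets in which H\"older estimates hold with some exponent. Data in weighted Lebesgue spaces on Lipschitz domains are studied in \cite{CFR26}. None of these results characterizes the data whose solution has a given modulus.

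For the Laplacian in the disc, it is classical that a Lipschitz datum has a Lipschitz harmonic extension if and only if the Hilbert transform of its derivative is bounded. See \cite{AMM10} for this and for the half-space. Theorem \ref{th:main} with $s=1$ gives a criterion of this type in nonsmooth domains. With $M_n$ as in \eqref{eq:explicit}, $\beta$ is the integral from the test for minimal thinness of Beurling and Dahlberg, see \cite{KSV12} and the references there. Our use of the renewal function follows \cite{BGR15}.

\subsection{Outline}
Section \ref{sec:prelim} fixes the notation and collects the facts about L\'evy processes that we use. Section \ref{sec:half} contains the estimates in the half-space. Theorem \ref{th:main} and its corollaries are proved in Section \ref{sec:reg}, and the examples are worked out in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:prelim}

All sets and functions are Borel. We write $x=(x',x_d)$, $H=H_{e_d}$, and drop the index $e_d$ from $V,K,M$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d,s_0,\lambda,\Lambda$. The class \eqref{eq:order} is invariant under rotations and under the scaling $\psi\mapsto r^{2s}\psi(\cdot/r)$, and we use this freely. The function $\Phi$ is nondecreasing and concave, and $\eps/2\le\Phi(\eps)\le C\eps^s$ for $\eps\le1$.

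We put $[u]_{C^\sigma(E)}=\sup_{x\ne y\in E}|u(x)-u(y)|/\sigma(|x-y|)$ and $\|u\|_{C^\sigma(E)}=\sup_E|u|+[u]_{C^\sigma(E)}$. An admissible modulus is continuous and satisfies
\begin{equation}\label{eq:sigma}
\sigma(at)\le a\sigma(t),\quad\kappa(t)\le a\kappa(at)\quad\text{for }a\ge1,\qquad\sigma(h)\le\kappa(t)(h+t)^s.
\end{equation}
Suppose that $|g(y)-g(z)|\le\omega(|y-z|+d_y+d_z)$ on $\Omega^c\cap\overline{B_2}$. Composing $g$ with a nearest point projection onto this set, we get $|g(y)-g(z)|\le\omega(4|y-z|)$ for $y\in\R^d$ and $z\in\partial\Omega\cap B_1$. If $\omega\le\sigma$, then $[g]_\sigma\le4$.

A \emph{continuous distributional solution} to \eqref{eq:main} is a function $u$ on $\R^d$ with $\|u\|_*<\infty$ that is continuous at each point of $\overline\Omega\cap B_2$, equals $g$ on $\Omega^c\cap B_2$, and satisfies $\int uL\chi=\int f\chi$ for $\chi\in C_c^\infty(\Omega\cap B_2)$. In Corollary \ref{cor:global} this is required for every ball of radius $2$.

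Let $(X_t,\PP_x)$ be the L\'evy process with generator $-L$; see \cite{Ber96} for the general theory. For an open set $D$ let $\tau_D=\inf\{t\ge0:X_t\notin D\}$ and
\[
P_Dq(x)=\EE_xq(X_{\tau_D}),\qquad G_Dq(x)=\EE_x\int_0^{\tau_D}q(X_t)\dd t.
\]
Thus $P_Dq=q$ and $G_Dq=0$ outside $D$. We call $F$ harmonic (superharmonic) in $D$ if $F=P_{D'}F$ (respectively $F\ge P_{D'}F$) for all bounded open $D'\subset D$. By the strong Markov property, $P_Dq$ is harmonic in $D$. For $q\ge0$, the function $G_Dq$ is superharmonic in $D$, and it is harmonic in open subsets of $D$ on which $q$ vanishes.

Integrating \eqref{eq:order} against a Gaussian of variance $r^{-2}$ gives
\begin{equation}\label{eq:moment}
r^{-2}\tr Q+\int\big(1\wedge|h|^2r^{-2}\big)\nu(\mathrm{d}h)\le Cr^{-2s}.
\end{equation}
Dynkin's formula for a smooth cutoff function therefore yields, for stopping times $\tau$,
\begin{equation}\label{eq:dynkin}
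\PP_x(|X_\tau-x|\ge r)\le Cr^{-2s}\EE_x\tau,\qquad\text{in particular }\ \PP_x(\tau_{B_r(x)}\le t)\le Ctr^{-2s}.
\end{equation}
By Fourier inversion, $X_t-X_0$ has a density $p_t$, with $p_1(0)\ge c$ and $p_1+|\nabla p_1|\le C$. Hence
\begin{equation}\label{eq:density}
p_t\le Ct^{-d/2s}\ \text{ on }\R^d,\qquad p_t\ge ct^{-d/2s}\ \text{ on }B_{ct^{1/2s}}.
\end{equation}
Likewise, the density of $X_t\cdot e_d$ is at most $Ct^{-1/2s}$. If $x\in D$, $\tau\le\tau_D$ is a finite stopping time, and $q\ge0$ vanishes on $\overline D$, then the Ikeda--Watanabe formula reads
\begin{equation}\label{eq:IW}
\EE_xq(X_\tau)=\EE_x\int_0^\tau\int q(X_t+h)\,\nu(\mathrm{d}h)\dd t.
\end{equation}

Let $V(x)$ be the renewal function of the ladder height process of $X\cdot e_d$, evaluated at $x_d$ and normalized by $V(e_d)=1$. It is nondecreasing in $x_d$ and vanishes outside $H$. We quote three facts on symmetric L\'evy processes on the line, see \cite[Theorem 2]{Sil80} and \cite[Section 2.2, Propositions 2.4 and 2.6]{BGR15}. Under \eqref{eq:order} they state that for $x\in H$ and $t>0$
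\begin{equation}\label{eq:V}
\EE_x[V(X_t);t<\tau_H]=V(x),\qquad cx_d^s\le V(x)\le Cx_d^s,\qquad\PP_x(\tau_H>t)\le Cx_d^st^{-1/2}.
\end{equation}
It follows that $V$ is harmonic in $H$. Indeed, for bounded $D\subset H$ the martingale $V(X_{t\wedge\tau_D})$ is dominated by $\sup_DV+V(X_{\tau_D})$, which is integrable by Fatou's lemma.

\begin{lemma}\label{lem:exit}
Let $a,\ell,R>0$, let $n$ be a unit vector, and let $D\subset\{y:(y-x)\cdot n>-a\}$ be open. Then $\PP_x(\tau_{B_R(x)}\le\tau_D)\le C(a/R)^s$. If moreover $D\subset B_\ell(x)$, then $Z=|X_{\tau_D}-x|$ satisfies
\begin{gather*}
\EE_x\tau_D\le Ca^s\ell^s,\qquad\PP_x(Z\ge R)\le Ca^s\ell^sR^{-2s},\\
\EE_x[Z^s;Z\ge R]\le Ca^s(\ell/R)^s,\qquad\EE_xZ^s\le Ca^s\log(2+\ell/a).
\end{gather*}
\end{lemma}

\begin{proof}
Let $D\subset B_\ell(x)$. By \eqref{eq:density}, $\sup_y\PP_y(\tau_D>t_0)\le1/2$ for $t_0=C\ell^{2s}$. The Markov property and \eqref{eq:V} give $\EE_x\tau_D\le2\int_0^{t_0}\PP_x(\tau_D>t)\dd t\le Ca^s\ell^s$. The bound on $\PP_x(Z\ge R)$ follows from \eqref{eq:dynkin}. Applied to $D\cap B_R(x)$ with $\ell=R$, it gives the first assertion for general $D$. The last two bounds follow from these by dyadic summation.
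\end{proof}

The next lemma connects the equation with the process.

\begin{lemma}\label{lem:repr}
Let $D$ be bounded and open. Let $u$ be bounded and continuous at each point of $\overline D$, and let $Lu=f\in L^\infty(D)$ in $D$ in the sense of distributions. Then $u=P_Du+G_Df$.
\end{lemma}

\begin{proof}
Let $x\in D'\Subset D$. Dynkin's formula gives the identity in $D'$ for mollifications of $u$ and $f$. The measure $G_{D'}(x,\cdot)$ is absolutely continuous, and by \eqref{eq:IW} so is $P_{D'}(x,\cdot)$ outside $\overline{D'}$. Since $u$ is continuous on $D$, we may pass to the limit. Now let $D'$ increase to $D$. By quasi-left continuity, $\tau_{D'}\to\tau_D$ and $X_{\tau_{D'}}\to X_{\tau_D}$ almost surely. Either $\tau_{D'}=\tau_D$ eventually, or $X_{\tau_D}\in\partial D$. In both cases $u(X_{\tau_{D'}})\to u(X_{\tau_D})$.
\end{proof}

Interior estimates for fixed $s$ are in \cite[Theorem 2.4.3]{FR24}, and uniform ones for stable operators are in \cite{Gru24}. We need uniformity for the whole class.

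\begin{lemma}\label{lem:interior}
If $u$ is bounded, continuous in $B_1$, and $Lu=f$ in $B_1$ in the sense of distributions, then $[u]_{C^s(B_{1/2})}\le C(\|u\|_{L^\infty(\R^d)}+\|f\|_{L^\infty(B_1)})$.
\end{lemma}

\begin{proof}
Let $\psi_0$ be the symbol obtained by restricting $\nu$ to $B_1$. By \eqref{eq:moment}, $\psi_0\ge\lambda|\xi|^{2s}-C$ and $|\partial^\alpha\psi_0|\le C_\alpha(1+|\xi|)$ for $\alpha\neq0$. So $e^{-\psi_0}$ lies in a bounded subset of the Schwartz space. Since $p_1$ is the convolution of its inverse Fourier transform with a probability measure, $\|\nabla p_1\|_{L^1}\le C$. By scaling and interpolation, $[p_t*v]_{C^s}\le Ct^{-1/2}\|v\|_\infty$. For $v\in C_c^\infty$ the identity $v=p_t*v+\int_0^tp_r*Lv\dd r$ gives
\[
[v]_{C^s}\le Ct^{-1/2}\|v\|_\infty+Ct^{1/2}\|Lv\|_\infty .
\]
After mollification we may assume that $u$ is smooth. Take $v=\chi u$, where $\chi\in C_c^\infty(B_{3/4})$ equals $1$ on $B_{1/2}$. Writing $|h|^{s-1}=1+(1-s)\int_{|h|}^1r^{s-2}\dd r$, we see from \eqref{eq:moment} that $\int_{B_1}|h|^{1+s}\nu(\mathrm{d}h)\le C$. Recall that $Q=0$ unless $s=1$. The product rule for $L$ thus gives $\|Lv\|_\infty\le C(\|f\|_{L^\infty(B_1)}+\|u\|_\infty+[u]_{C^s(B_1)})$. Taking $t$ small, we get for every $\delta>0$
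\[
[u]_{C^s(B_{1/2})}\le\delta[u]_{C^s(B_1)}+C_\delta\big(\|u\|_\infty+\|f\|_{L^\infty(B_1)}\big).
\]
The rescaled inequality holds in every smaller ball, and the standard absorption lemma \cite{Sim97} removes the first term on the right.
\end{proof}

\section{Estimates in the half-space}\label{sec:half}

For a set $E$ let $\pi_E(x)$ be the probability that $X$, started at $x$, enters $\overline E$ no later than $\tau_H$. For $E\subset H$ put $W_E:=G_H(y_d^{-s}\1_E)$.

By \eqref{eq:V}, from any point with $y_d\le b$ the process leaves $H$ within time $Cb^{2s}$ with probability at least $1/2$. Hence $G_H\1_{\{y_d\le b\}}\le Cb^{2s}$. We sum over dyadic slabs and use the strong Markov property and Lemma \ref{lem:exit}. This gives, for $x\in H$,
\begin{equation}\label{eq:W}
W_E(x)\le Cb^s\pi_E(x)\le Cb^s\Big(1\wedge\frac{x_d}{\dist(x,E)}\Big)^s\qquad\text{if }E\subset\{0<y_d\le b\}.
\end{equation}
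Distinguishing $x_d\ge b/2$ from $x_d<b/2$, we deduce
\begin{equation}\label{eq:Wslab}
W_E\le CA^sV\qquad\text{if }E\subset\{b\le y_d\le Ab\}.
\end{equation}
By Lemma \ref{lem:exit} we can also fix a constant $A_1\ge2$ such that
\begin{equation}\label{eq:A1}
P_H\1_{B_{A_1a}(\zeta)}\ge\tfrac12\ \text{ on }\overline{B_a(\zeta)}\qquad\text{for all }\zeta\in\partial H,\ a>0.
\end{equation}

We begin with a Hopf lemma.

\begin{lemma}\label{lem:hopf}
Let $E\subset H\cap B_\ell$ with $|E|\ge\vartheta\ell^d$, and let $x\in H\cap B_\ell$. Then $G_{H\cap B_{2\ell}}\1_E(x)\ge c(\vartheta)x_d^s\ell^s$. If $F\ge0$ on $\R^d$ is superharmonic in $H\cap B_{2\ell}$ and $F\ge1$ on $E$, then $F(x)\ge c(\vartheta)(x_d/\ell)^s$.
\end{lemma}

\begin{proof}
Let $\ell=1$. We may assume that $E$ is compact. Since $G_{H\cap B_2}1\le C$, the first assertion gives a lower bound for the probability of hitting $E$ before leaving $H\cap B_2$. So it implies the second one.

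Let $0<h\le b\le1/2$ and $\mathcal K=\overline{B_{3/2}}\cap\{y_d\ge h\}$. Suppose that $x_d<h$, and let $Y$ be the exit position from $H\cap B_b(x)$. In $V(x)=\EE_xV(Y)$, the event $|Y-x|\ge1/2$ contributes at most $Cx_d^sb^s$, and the event $0<Y_d<h$ contributes at most $Ch^s(x_d/b)^s$, by Lemma \ref{lem:exit}. Choosing first $b$ and then $h$ small, we get $\PP_x(Y\in\mathcal K)\ge cx_d^s$. We also take $h$ so small that $|E\cap\mathcal K|\ge\vartheta/2$. It remains to show that $G_{H\cap B_2}\1_E\ge c(\vartheta)$ on $\mathcal K$.

For every $a\in(0,1)$ there is $y\in\mathcal K$ with $|E\cap B_a(y)|\ge c\vartheta a^d$. By \eqref{eq:density} and \eqref{eq:dynkin} there are $t_0=Ca^{2s}$ and $A=A(\vartheta)$ such that
\[
\PP_w\big(X_t\in E',\ t<\tau_{B_{Aa}(w)}\big)\ge c(\vartheta)\qquad\text{if }t_0\le t\le2t_0,\quad E'\subset B_{3a}(w),\quad|E'|\ge c\vartheta a^d.
\]
Fix $a<h/(A+1)$. Join the starting point to $y$ by a chain of balls of radius $a$, with centers in the convex set $\mathcal K$ and consecutive centers at most $a$ apart. Apply the last bound with $t=t_0$ along the chain. Then apply it to $E'=E\cap B_a(y)$ and integrate in $t$.
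\end{proof}

Expansions like the next one are known, see \cite{RS16,GR26}. To obtain uniform constants we use Krylov's oscillation argument, as in \cite{RS14}.

\begin{lemma}\label{lem:exp}
There is $\gamma=\gamma(d,s_0,\lambda,\Lambda)>0$ with the following property. Let $|F|\le1$, let $F=0$ on $B_\ell\setminus H$, and let $F$ be harmonic in $H\cap B_\ell$. Then there is a number $b$ with $|b|\le C\ell^{-s}$ and
\[
|F(x)-bV(x)|\le C\ell^{-s}(|x|/\ell)^\gamma V(x)\qquad\text{for }|x|\le\ell/2.
\]
\end{lemma}

\begin{proof}
Let $\ell=1$ and $w_k=C_02^{-k\gamma}$, where $\gamma\le s_0/2$ is small and $C_0$ is large. It suffices to find nested intervals $[b_k-w_k,b_k+w_k]$, $k\ge1$, that contain the values of $F/V$ on $D_k=H\cap B_{2^{-k}}$. Lemma \ref{lem:exit} gives $|F|\le CV$ on $\overline{B_{1/2}}$, so we can take $b_1=0$.

Suppose that the first $k$ intervals have been found. Since $|b_j-b_k|\le w_j-w_k$ for $j\le k$, we have $|F-b_kV|\le w_kV+q$ on $\R^d$, where
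\[
q(y)=2w_k\big((2^{k+1}|y|)^\gamma-1\big)V(y)\1_{\{|y|\ge2^{-k}\}}+\1_{\{|y|\ge1/2\}}.
\]
On $D_{k+1}$, Lemma \ref{lem:exit} gives
\[
P_{D_k}q\le CV\Big(w_k\sum_{i\ge0}(2^{(i+2)\gamma}-1)2^{-is}+2^{-ks}\Big)\le\delta w_kV,
\]
where $\delta\to0$ as $\gamma\to0$ and $C_0\to\infty$. The two functions $w_kV\pm(F-b_kV)+P_{D_k}q$ are nonnegative on $\R^d$ and harmonic in $D_k$, and their sum is at least $2w_kV$. So one of them is at least $w_kV$ on half of the set $D_{k+1}\cap\{y_d>2^{-k-2}\}$. By Lemma \ref{lem:hopf}, it is at least $cw_kV$ on $D_{k+1}$. The oscillation of $F/V$ on $D_{k+1}$ is therefore at most $(2-c+\delta)w_k$. This is at most $2w_{k+1}$ for suitable $\gamma$ and $C_0$.
\end{proof}

We apply the lemma to $P_H\1_E$ with $E\subset B_r^c$, and to $W_E$ with $E\subset H\cap B_R\setminus B_r$. It shows that the limits \eqref{eq:KM} exist in total variation on these sets. Together with \eqref{eq:W} we get
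\begin{equation}\label{eq:KMbound}
K(B_r^c)\le Cr^{-s},\qquad M\big(\{y_d\le b\}\setminus B_r\big)\le C(b/r)^s.
\end{equation}
In particular, $\beta_{r,2r}(z)\le C$.

\begin{lemma}\label{lem:half}
Let $|q(y)|\le(|y|+a)^s$ on $B_R$. Put $U=P_H(q\1_{B_R})$ and $T_{h,R}=\int_{B_R\setminus B_h}q\dd K$. Then
\[
|U(x)-V(x)T_{h,R}|\le Ch^s\qquad\text{for }h\ge a,\ |x|\le h.
\]
Moreover, $|T_{h,R}|\le C\log(2R/h)$ for $a\le h\le R$.
\end{lemma}

\begin{proof}
The part of $q$ in $B_{2h}$ contributes at most $Ch^s$ to both $U(x)$ and $V(x)T_{h,R}$. For $k\ge1$, the part in $B_{2^{k+1}h}\setminus B_{2^kh}$ contributes at most $C2^{-k\gamma}V(x)$ to their difference, by Lemma \ref{lem:exp}. The last assertion follows from \eqref{eq:KMbound}.
\end{proof}

The function $\Phi$ enters through the probability of reaching a thin layer around $\partial H$ far from the starting point.

\begin{lemma}\label{lem:layer}
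Let $0<x_d\le\ell$, $0<\eps\le4$, and $\Sigma=\{y:|y_d|\le\eps\ell,\ |y-x|\ge\ell\}$. Then
\[
(\eps\ell)^s\pi_\Sigma(x)\le Cx_d^s\,\Phi(\eps).
\]
\end{lemma}

\begin{proof}
Let $\ell=1$. By Lemma \ref{lem:exit} we may assume that $\eps\le1/4$.

\emph{General $\nu$.} Let $\tau$ be the entrance time into $\Sigma$, and choose $t_0=c\eps^{2s}$ with $\PP_0(\tau_{B_\eps}\le t_0)\le1/2$. By \eqref{eq:dynkin} and \eqref{eq:V},
\[
\PP_x(\tau\le\tau_H\wedge t_0)\le C\EE_x[\tau_H\wedge t_0]\le Cx_d^s\eps^s.
\]
Let $t\ge2t_0$. By the strong Markov property at $\tau$, the probability $\PP_x(t-t_0<\tau\le t\wedge\tau_H)$ is at most twice that of the event
\[
\mathcal A=\Big\{\tau_H>t/4,\ \ \inf_{v\le t}X_v\cdot e_d\ge-2\eps,\ \ |X_t\cdot e_d|\le2\eps,\ \ |X_t-x|\ge1/2\Big\}.
\]
Split $[0,t]$ into four equal intervals, and let $Z_1,\dots,Z_4$ be the increments of $X$ over them. The event $\mathcal A$ is contained in $\mathcal A_1=\{\tau_H>t/4\}$ and in
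\[
\mathcal A_4=\{(X_v-X_t)\cdot e_d\ge-4\eps\text{ for }3t/4\le v\le t\}.
\]
These two events depend only on the increments within the first and the last interval, respectively. Since $X$ is symmetric, the reversed process $v\mapsto X_{(t-v)-}-X_t$ has the law of $X$ under $\PP_0$. Hence \eqref{eq:V} and \eqref{eq:dynkin} give
\begin{align*}
\PP_x(\mathcal A_1)&\le Cx_d^st^{-1/2},&\PP_x(\mathcal A_1,|Z_1|\ge1/8)&\le C\EE_x[\tau_H\wedge t]\le Cx_d^st^{1/2},\\
\PP_x(\mathcal A_4)&\le C\eps^st^{-1/2},&\PP_x(\mathcal A_4,|Z_4|\ge1/8)&\le C\eps^st^{1/2},
\end{align*}
and $\PP_x(|Z_i|\ge1/8)\le Ct$ for $i=2,3$. On $\mathcal A$ we have $|Z_i|\ge1/8$ for some $i$. For each $i$ pick $j\in\{2,3\}\setminus\{i\}$. Given the increments within the three intervals other than the $j$th, the event $|X_t\cdot e_d|\le2\eps$ has probability at most $C\eps t^{-1/2s}$. By independence,
\[
\PP_x(\mathcal A)\le Cx_d^s\eps^{1+s}t^{-1-1/2s}(t\wedge1).
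\]
We sum over $t=2t_0,3t_0,\dots$, compare with an integral, and substitute $t=r^{2s}$. This gives
\[
\eps^s\pi_\Sigma(x)\le Cx_d^s\Big(\eps^{2s}+\eps\int_{c\eps}^\infty(r^{2s}\wedge1)r^{-2}\dd r\Big)\le Cx_d^s\Phi(\eps).
\]

\emph{The case $\nu(\mathrm{d}h)\le\Lambda|h|^{-d-2s}\dd h$.} For a large constant $A$, the function $F=V(\cdot+A\eps e_d)-V$ is nonnegative, harmonic in $H$, and at least $\eps^s$ on $\Sigma$. So $\eps^s\pi_\Sigma\le F$. Integrating first in $y_d$, we find $\int_{B_R(x)}F\le C\eps R^{d-1+s}$ for $R\ge1$. Therefore
\[
I:=\int\pi_\Sigma(y)(1+|y-x|)^{-d-2s}\dd y\le C\eps^{1-s}.
\]
For $y\in B_1(x)$ and stopping times $\tau\le\tau_{B_1(x)}$ we have $\pi_\Sigma(y)\le\EE_y\pi_\Sigma(X_\tau)$. Take $a=(1-|y-x|)/4$ and $\tau=\tau_{B_a(y)}\wedge\delta a^{2s}$. We use \eqref{eq:density} if $X_\tau\in B_a(y)$, \eqref{eq:dynkin} if $X_\tau\in B_{2a}(y)\setminus B_a(y)$, and \eqref{eq:IW} otherwise. This gives
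\[
\pi_\Sigma(y)\le C\delta\sup_{B_{2a}(y)}\pi_\Sigma+C_\delta a^{-d}I.
\]
Multiply by $a^d$, take the supremum over $y$, and choose $\delta$ small. We obtain $\pi_\Sigma\le CI$ on $B_{3/4}(x)$. Finally let $\tau=\tau_{H\cap B_{1/2}(x)}$. As $\pi_\Sigma=0$ on $B_1(x)\setminus H$, Lemma \ref{lem:exit} and \eqref{eq:IW} give
\[
\pi_\Sigma(x)\le CI\,\PP_x(|X_\tau-x|\ge1/2)+CI\,\EE_x\tau\le Cx_d^s\eps^{1-s}.\qedhere
\]
\end{proof}

The second part of the next lemma is the Carleson-type estimate.

\begin{lemma}\label{lem:carleson}\
\begin{enumerate}
\item[(i)] There is $p=p(d,s_0,\lambda,\Lambda)\ge1$ such that $M(B_a(y))\ge c(a/|y|)^p$ whenever $B_a(y)\subset H$.
\item[(ii)] Let $\zeta\in\partial H$, $|\zeta|\ge5A_1a$, and let $E\subset H\cap B_a(\zeta)$ with $|E|\ge\vartheta a^d$. Then
\[
a^sK(B_a(\zeta))+M(B_a(\zeta))\le C(\vartheta)M(E).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E=B_a(y)\cap(y+H)$, $a_k=2^ka$, $y^0=y$, and $y^{k+1}=y^k+4a_ke_d$. We use Lemma \ref{lem:hopf} in the half-spaces $y^k+H\subset H$ with $\ell=6a_k$. Its first part gives $W_E\ge c|y|^{-s}a^{2s}$ on $B_{a_1}(y^1)$. Its second part then gives $W_E\ge c^k|y|^{-s}a^{2s}$ on $B_{a_k}(y^k)$ by induction. Choose $k$ with $|y|<a_k\le2|y|$. One more application, now in $H$, gives $M(E)\ge c^{k+1}(a/|y|)^{2s}$, which proves (i).

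(ii) Let $a=1$. We first show that $K(B_1(\zeta))\le C(\vartheta)M(E)$, assuming only $|\zeta|\ge5$. Start $X$ at $w\in B_1(5e_d)$. For $h\in(0,1)$ put $S_0=0$ and
\[
S_k=\inf\{t\ge S_{k-1}:(X_t-X_{S_{k-1}})\cdot e_d\le-h\},\qquad Z_k=he_d+X_{S_k}-X_{S_{k-1}}.
\]
The pair $(S_k-S_{k-1},Z_k)$ is independent of the path up to $S_{k-1}$, and it has the law of $(\tau_H,X_{\tau_H})$ under $\PP_{he_d}$. By \eqref{eq:V},
\[
\PP_w(S_k\ge t)\le kt^{-1}\EE_w[S_1\wedge t]\le Ckh^st^{-1/2}.
\]
Taking for $t$ a small constant and using \eqref{eq:dynkin}, we get $\PP_w(S_k<\tau_{B_1(w)})\ge1/2$ for $k\le ch^{-s}$. Consider the events
\[
\{S_{k-1}<\tau_{B_1(w)},\ Z_k\in B_1(\zeta)\},\qquad1\le k\le1+ch^{-s}.
\]
Each has probability at least $\frac12P_H\1_{B_1(\zeta)}(he_d)$. On the $k$th event we have $S_k<\tau_H$ and $X_{S_k}\in B_3(w+\zeta)\subset B_4(\zeta+5e_d)$. In particular $X_{S_k}\notin B_1(w)$, so the events are disjoint. By Lemma \ref{lem:hopf}, $W_E\ge c(\vartheta)$ on $B_4(\zeta+5e_d)$. The strong Markov property yields
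\[
W_E(w)\ge c(\vartheta)h^{-s}P_H\1_{B_1(\zeta)}(he_d).
\]
Letting $h\to0$, we find $W_E\ge c(\vartheta)K(B_1(\zeta))$ on $B_1(5e_d)$. Now Lemma \ref{lem:hopf} gives $M(E)\ge c(\vartheta)K(B_1(\zeta))$.

By \eqref{eq:W} and \eqref{eq:A1}, $W_{H\cap B_1(\zeta)}\le CP_H\1_{B_{A_1}(\zeta)}$. Hence $M(B_1(\zeta))\le CK(B_{A_1}(\zeta))$. The bound just proved, applied to $B_{A_1}(\zeta)$, completes the proof.
\end{proof}

The last lemma of this section passes a bound from a solution in a nearly flat set to the solution in $H$. The number of dyadic scales involved may be a large multiple of $\log(1/\eps)$, where $\eps$ is the flatness, and yet no logarithm is lost.

\begin{lemma}\label{lem:transfer}
For every $m\ge1$ there is $\eps(m)>0$ with the following property. Let $0<\eps\le\eps(m)$, $\ell\le1$, and $\eps^m\ell\le a\le\ell/4$. Put $b(y)=a+\eps|y|$ and $\Gamma=\{y\in B_\ell:|y_d|\le b(y)\}$. Let $D$ be an open set that coincides with $H$ in $B_\ell\setminus\Gamma$. Suppose that the functions $q$ and $F$ satisfy:
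\begin{enumerate}
\item[(a)] $|q(0)|\le a^s$, and $|q(x)-q(y)|\le(|x-y|+b(y))^s$ for $x\in B_\ell$ and $y\in\Gamma$;
\item[(b)] $F=q$ on $B_\ell\setminus D$, $|F(y)|\le(|y|+a)^s$ on $\R^d$, and $|F-P_{D'}F|\le G_{D'}1$ for all open $D'\subset D\cap B_\ell$.
\end{enumerate}
Then $U=P_H(q\1_{B_\ell})$ satisfies $|U(y)|\le C(|y|+a)^s$ on $\R^d$.
\end{lemma}

\begin{proof}
By (a), $|q(y)|\le2(|y|+a)^s$ on $B_\ell$. So $|U|\le C\ell^s$, and $J:=\sup_y|U(y)|/(|y|+a)^s$ is finite.

Let $y\in\Gamma\cap B_{\ell/4}$, $b=b(y)$, and $r=|y|+a\ge b$. The sets $H\cap B_r(y)$ and $D\cap B_r(y)$ lie in $\{x\in B_\ell:x_d>y_d-4b\}$. We represent $U(y)$ by the exit distribution of the first set. At exit points $x\in B_r(y)$ we have $U=q$ and use (a). At exit points $x\notin B_r(y)$ we have $|U(x)-q(y)|\le C(1+J)|x-y|^s$. Lemma \ref{lem:exit} gives
\[
|U(y)-q(y)|\le Cb^s\big(\log(2+r/b)+1+J\big)\le C(1+J)(br)^{s/2}.
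\]
The same argument in the second set, with (b), gives $|F(y)-q(y)|\le C(br)^{s/2}$.

Now let $x=he_d$ with $a\le h\le\ell/8$, and let $Y$ be the exit position from $D\cap H\cap B_{\ell/4}$. If $|Y|\ge\ell/4$, then $|U-F|(Y)\le C|Y|^s$. Otherwise $Y\in\Gamma$ or $U(Y)=F(Y)$. Since $\PP_x(|Y|\ge2^kh)\le C2^{-ks}$, we obtain from Lemma \ref{lem:exit}
\[
|U(x)-F(x)|\le Ch^s+C(1+J)h^s\sum_{k\ge0,\ 2^kh\le\ell}\Big(\frac a{2^kh}+\eps\Big)^{s/2}.
\]
With Lemma \ref{lem:half} and $|F(x)|\le2h^s$, this gives
\[
|T_{h,\ell}|\le C+C(1+J)\big((a/h)^{s/2}+m\eps^{s/2}\log(1/\eps)\big).
\]
This bound is trivially true for $h>\ell/8$. Let $A\ge2$. We use the bound for $h\ge Aa$, and we use $|T_{h,\ell}|\le|T_{Aa,\ell}|+C\log A$ for $a\le h\le Aa$. Lemma \ref{lem:half} then yields
\[
J\le C+C\sup_{h\ge a}|T_{h,\ell}|\le C\log A+C(1+J)\big(A^{-s/2}+m\eps^{s/2}\log(1/\eps)\big).
\]
For large $A$ and small $\eps(m)$ we conclude that $J\le C$.
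\end{proof}

\section{Boundary regularity}\label{sec:reg}

Up to the end of the proof of Proposition \ref{prop:key}, we fix $z\in\partial\Omega$ and numbers $0<t\le r\le R/64$ such that $B_{\sqrt R}(z)\subset B_1$ and
\begin{equation}\label{eq:small}
\int_r^R\frac{\Phi(\rho(h))}{h}\dd h+\rho(\sqrt R)^s+R^{s/2}+(t/r)^s\le\theta\le\theta_0.
\end{equation}
The constant $\theta_0\le1/4$ is chosen below. We use coordinates in which $z=0$ and $n_z=e_d$, and we write $\beta=\beta_{r,R}(0)$. Since $4R\le\sqrt R$, \eqref{eq:small} implies
\begin{equation}\label{eq:sumrho}
\sum_{k\ge0,\ 2^kr\le4R}\Phi(\rho(2^kr))\le C\theta.
\end{equation}
We work with the scales $\cL=\{2^kr:k\ge2,\ 2^kr\le R/16\}$. For $\ell\in\cL$ put
\[
E_\ell=(H\setminus\Omega)\cap(B_{2\ell}\setminus B_\ell),\qquad\beta_\ell=\beta_{\ell,16\ell}(0),\qquad\eps_\ell=C_1\big(\beta_\ell^{1/p}+\rho(32\ell)\big),
\]
with $p$ from Lemma \ref{lem:carleson} and $C_1$ from the next lemma. Then
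\begin{equation}\label{eq:sumeps}
\sum_{\ell\in\cL}\beta_\ell\le4\beta,\qquad\sum_{\ell\in\cL}\eps_\ell^p\le C(\beta+\theta),\qquad\eps_\ell^s\le C(\beta^{s/p}+\theta).
\end{equation}

The exterior condition forces $\Omega$ to be a Lipschitz domain at every scale at which $\beta_\ell$ is small.

\begin{lemma}\label{lem:graph}
The constant $C_1$ can be chosen such that the following holds. If $\eps_\ell\le1/24$, then there is a function $\phi:\R^{d-1}\to\R$ with $\phi(0)=0$ and Lipschitz constant at most $\eps_\ell$ such that
\[
\Omega\cap B_{8\ell}=\{y\in B_{8\ell}:y_d>\phi(y')\}.
\]
Moreover, $|n_w-e_d|\le\eps_\ell$ for $w\in\partial\Omega\cap B_{8\ell}$.
\end{lemma}

\begin{proof}
Let $\eta=\eps_\ell/C_1$, which is small if $C_1$ is large. By Lemma \ref{lem:carleson}(i), every ball in $(H\setminus\Omega)\cap(B_{16\ell}\setminus B_\ell)$ has radius at most $C\eta\ell$. Thus every point $y$ of $\{0\}\cup(\overline H\cap\partial B_{12\ell})$ lies within distance $C\eta\ell$ of $\Omega$. For $w\in\partial\Omega\cap B_{8\ell}$, \eqref{eq:ext} gives $(y-w)\cdot n_w\ge-C\eta\ell$ for these $y$. By convexity this holds for all $y\in\overline H\cap\overline{B_{12\ell}}$.

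By \eqref{eq:ext} at $0$ we have $w_d\ge-8\eta\ell$. So we may take $y=w+8\eta\ell e_d+\ell e$, where $e$ is any unit vector in $\overline H$. We obtain $e\cdot n_w\ge-C\eta$ for all such $e$, and hence $|n_w-e_d|\le C\eta$.

Now \eqref{eq:ext} at two points $w,\tilde w\in\partial\Omega\cap B_{8\ell}$ gives $|w_d-\tilde w_d|\le C\eta|w-\tilde w|$. Therefore $\partial\Omega\cap B_{8\ell}$ is contained in the graph of a function $\phi$ with Lipschitz constant $C\eta$. The parts of $B_{8\ell}$ above and below the graph are connected and do not meet $\partial\Omega$. The lower part contains $-\ell e_d\notin\Omega$. The upper part contains $B_\ell(4\ell e_d)$, which meets $\Omega$. As $\Omega$ is open, the claim follows.
\end{proof}

Put $m=(p+1)/s_0$. We fix a small constant $\eps_0\le\eps(m)\wedge\frac1{24}$ as required in the next proof, and we call $\ell\in\cL$ \emph{flat} if $\eps_\ell\le\eps_0$. Then we fix $\theta_0$ with $C_1\theta_0\le\eps_0/2$. This ensures that $\beta_\ell\ge c$ if $\ell$ is not flat. From now on,
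\[
D=\Omega\cap H\cap B_R,\qquad Y=X_{\tau_D},\qquad|x|\le r.
\]
By Lemma \ref{lem:exit}, for $h\ge2r$,
\begin{equation}\label{eq:Y}
\EE_x\tau_D\le Cr^s,\qquad\PP_x(|Y|\ge h)\le C(r/h)^s,\qquad\EE_x[|Y|^s;|Y|\ge h]\le Cr^s(R/h)^s.
\end{equation}

\begin{lemma}\label{lem:Z}
For every $\ell\in\cL$ there is a set $Z_\ell\subset(H\setminus\Omega)\cap(B_{16\ell}\setminus B_{\ell/2})$ with
\begin{equation}\label{eq:Z}
W_{Z_\ell}\le CV,\qquad M(E_\ell)\le CM(Z_\ell)+\tfrac18\big(\beta_\ell+\rho(32\ell)\big).
\end{equation}
If $\ell$ is flat and $\phi$ is the function from Lemma \ref{lem:graph}, then also
\begin{equation}\label{eq:Zexit}
\EE_x\big[(\phi(Y')+\eps_\ell^m\ell)^s;Y\in E_\ell\big]\le Cr^s\big(M(Z_\ell)+\eps_\ell^p+\eps_\ell^s(r/\ell)^\gamma\big).
\end{equation}
\end{lemma}

\begin{proof}
If $\ell$ is not flat, let $Z_\ell$ be the part of $(B_{16\ell}\setminus B_\ell)\setminus\Omega$ where $y_d\ge c'\ell$. For small $c'$, \eqref{eq:KMbound} gives $M(Z_\ell)\ge\beta_\ell/2\ge M(E_\ell)/2$, and \eqref{eq:Wslab} gives $W_{Z_\ell}\le CV$.

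Let $\ell$ be flat, $\eps=\eps_\ell$, and $E^+=\{y\in E_\ell:\phi(y')\ge\eps^m\ell\}$. By \eqref{eq:KMbound},
\[
M(E_\ell\setminus E^+)\le C\eps^{ms}\le C\eps_0\eps^p\le\tfrac18\big(\beta_\ell+\rho(32\ell)\big)
\]
if $\eps_0$ is small; here $C$ does not depend on $\eps_0$. Apply Vitali's covering lemma to the balls with center $(y',0)$ and radius $\phi(y')$, $y\in E^+$. We get disjoint balls $B^j=B_{a_j}(\zeta_j)$ with $\eps^m\ell\le a_j=\phi(\zeta_j')\le2\eps\ell$ such that the dilated balls $6B^j$ cover $E^+$. For $y\in6B^j$ we have $a_j/2\le\phi(y')\le2a_j$. Hence the sets
\[
Z^j=B^j\cap\{a_j/4<y_d<a_j/2\},\qquad Z_\ell=\bigcup_jZ^j
\]
lie in $H\setminus\Omega$. For small $\eps_0$, the balls $6A_1B^j$ lie in $B_{3\ell}\setminus B_{\ell/2}$, and Lemma \ref{lem:carleson}(ii) applies to them. It gives
\[
a_j^sK(6A_1B^j)+M(6B^j)\le CM(Z^j).
\]
Summing over $j$ proves the second inequality in \eqref{eq:Z}.

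Let $q=\max_ja_j^s\1_{6A_1B^j}\le(2\eps\ell)^s$. By \eqref{eq:A1}, $P_Hq(y)\ge\phi(y')^s/4$ for $y\in E^+$. Harmonicity and Lemma \ref{lem:exp} yield
\[
\EE_x[\phi(Y')^s;Y\in E^+]\le4P_Hq(x)\le Cr^s\Big(\int q\dd K+\eps^s(r/\ell)^\gamma\Big),
\]
and $\int q\dd K\le CM(Z_\ell)$. By \eqref{eq:Y}, the rest of the left-hand side of \eqref{eq:Zexit} is at most $C\eps^{ms}r^s\le C\eps^pr^s$.

It remains to bound $W_{Z_\ell}(w)$ for $w\in H$. For $|w|\ge6\ell$ we use \eqref{eq:W}. Let $|w|<6\ell$ and $a=\phi(w')\vee\eps^m\ell$. Every $y\in Z_\ell$ satisfies $\frac18(\phi(y')\vee\eps^m\ell)\le y_d\le\phi(y')$. So $Z_\ell\cap B_a(w)\subset\{a/16\le y_d\le2a\}$, and this part contributes at most $CV(w)$ by \eqref{eq:Wslab}. On the part of $Z_\ell$ in $B_{2^{k+1}a}(w)\setminus B_{2^ka}(w)$ we have $y_d\le a+2^{k+1}\eps a$. By \eqref{eq:W}, it contributes at most $C(2^{-k}+\eps)^sV(w)$. At most $C\log(1/\eps)$ of these parts are nonempty, so the sum is at most $CV(w)$.
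\end{proof}

We can now quantify the shielding effect.

\begin{lemma}\label{lem:shield}
We have $\EE_x[V(Y);|Y|\ge R]\le Cr^s/(1+\beta)$.
\end{lemma}

\begin{proof}
Let $\mu=\sum_{\ell\in\cL}M(Z_\ell)$. By \eqref{eq:KMbound}, \eqref{eq:Z}, \eqref{eq:sumrho}, and \eqref{eq:sumeps},
\[
\beta\le C+\sum_{\ell\in\cL}M(E_\ell)\le C+C\mu+\beta/2,
\]
so $1+\beta\le C(1+\mu)$. Lemma \ref{lem:exp}, \eqref{eq:W}, and \eqref{eq:Z} give
\begin{align*}
|W_{Z_\ell}(y)-M(Z_\ell)V(y)|&\le C(|y|/\ell)^\gamma V(y)&&\text{for }|y|\le\ell/4,\\
W_{Z_\ell}(y)&\le C(\ell/|y|)^sV(y)&&\text{for }|y|>\ell/4.
\end{align*}
Let $F=\sum_{\ell\in\cL}W_{Z_\ell}$. Summing over $\ell$, we find a constant $C_2$ such that $F\le(\mu+C_2)V$ on $\R^d$, $F\le C_2V$ outside $B_R$, and $F(x)\ge(\mu-C_2)V(x)$. The function $(1+\mu+C_2)V-F$ is therefore nonnegative, and it is at least $(1+\mu)V$ outside $B_R$. It is harmonic in $D$, because the sets $Z_\ell$ do not meet $\Omega$. Hence
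\[
(1+\mu)\EE_x[V(Y);|Y|\ge R]\le(1+2C_2)V(x).\qedhere
\]
\end{proof}

We turn to the solution. The function $u\1_{B_2}$ solves the equation in $\Omega\cap B_{3/2}$ with a right-hand side bounded by $|f|+\tail[u]$. We denote it again by $u$ and normalize $\|u\|_*\le1$. By Lemma \ref{lem:repr}, in the original coordinates,
\begin{equation}\label{eq:normal}
|u|\le1,\qquad u=g\text{ on }B_1\setminus\Omega,\qquad|u-P_{D'}u|\le G_{D'}1\ \text{ for all open }D'\subset\Omega\cap B_1.
\end{equation}
For a function $v$ let
\[
N_{w,t}(v):=\sup_{y\in\R^d}\frac{|v(y)-v(w)|}{(|y-w|+t)^s}.
\]
With $w$ ranging over $\partial\Omega\cap B_{\sqrt R}(z)$, we put
\begin{gather*}
N_u=\sup_wN_{w,t}(u),\qquad N_g=1+\sup_wN_{w,t}(g),\\
N_T=\sup_w\sup_{t\le a<b\le1}\frac{|T_{a,b}g(w)|}{1+\beta_{a,b}(w)},\qquad S=\sup_{r\le h\le R}|T_{h,R}g(z)|.
\end{gather*}
Both halves of Theorem \ref{th:main} follow from the next estimate.

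\begin{proposition}\label{prop:key}
Assume \eqref{eq:small} and \eqref{eq:normal}. For $|x-z|\le r$,
\begin{multline*}
r^{-s}\big|u(x)-g(z)-V_{n_z}(x-z)T_{r,R}g(z)\big|\\
\le C\Big(N_g+\theta N_u+\frac{N_u}{1+\beta}\wedge N_{z,R}(u)\Big)+C\big(\theta+\beta^{s/p}+\beta\big)\big(S+N_g+N_u\wedge N_T\big).
\end{multline*}
\end{proposition}

\begin{proof}
We keep the coordinates $z=0$, $n_z=e_d$, and subtract a constant so that $g(0)=0$. Let $U=P_H(g\1_{B_R})$. By Lemma \ref{lem:half},
\begin{equation}\label{eq:U}
|U(x)-V(x)T_{r,R}g(0)|\le CN_gr^s,\qquad|U(y)|\le SV(y)+CN_g(|y|+r)^s\ \text{ on }\R^d.
\end{equation}
By \eqref{eq:normal} and \eqref{eq:Y},
\[
|u(x)-U(x)|\le Cr^s+\EE_x|u-g|(Y)+\EE_x|U-g|(Y).
\]

\emph{Step 1: the term $\EE_x|u-g|(Y)$.} Let $\delta(y)=\dist(y,\Omega^c)$. For $|y|<\sqrt R/2$, comparison with the nearest boundary point gives $|u-g|(y)\le(N_u+N_g)(\delta(y)+t)^s$. Moreover,
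\[
\delta(y)\le(y_d)_++2|y|\rho(2|y|).
\]
Indeed, this is trivial if $\rho(2|y|)\ge1/2$. Otherwise \eqref{eq:ext} shows that the point $(y',-2|y|\rho(2|y|))$ is not in $\Omega$, and that $y\notin\Omega$ if $y$ lies below this point.

If $Y\in\Omega\cap B_R$, then $-|Y|\rho(|Y|)\le Y_d\le0$. For $\ell=2^kr\in[2r,R)$ we estimate the event $\ell\le|Y|<2\ell$ by Lemma \ref{lem:layer}, with radius $\ell/2$ and $\eps=4\rho(4\ell)$. With \eqref{eq:sumrho} we obtain
\[
\EE_x[\delta(Y)^s;|Y|<R]\le Cr^s\Big(\rho(4r)^s+\sum_\ell\Phi(\rho(4\ell))\Big)\le C\theta r^s.
\]
By Lemma \ref{lem:shield} and \eqref{eq:Y},
\[
\EE_x\big[\delta(Y)^s;R\le|Y|<\sqrt R/2\big]+\EE_x\big[|Y|^s;|Y|\ge\sqrt R/2\big]\le Cr^s\Big(\frac1{1+\beta}+\theta\Big).
\]
For $|y|\ge R$ we have $|u-g|(y)\le C(N_{0,R}(u)+N_g)|y|^s$, and $N_{0,R}(u)\le N_u$. We may use this bound either only for $|Y|\ge\sqrt R/2$ or for all $|Y|\ge R$. Since $t^s\le\theta r^s$, the better of the two choices gives
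\[
\EE_x|u-g|(Y)\le Cr^s\Big(N_g+\theta N_u+\frac{N_u}{1+\beta}\wedge N_{0,R}(u)\Big).
\]

\emph{Step 2: a pointwise bound at flat scales.} Put $N=S+N_g+N_u\wedge N_T$. Let $\ell$ be flat, $\eps=\eps_\ell$, and $y\in E_\ell$. We claim that
\begin{equation}\label{eq:claim}
|U(y)-g(y)|\le CNa^s,\qquad\text{where }a=\phi(y')+\eps^m\ell+t\le\ell/4.
\end{equation}
Let $\zeta=(y',0)$, $w=(y',\phi(y'))\in\partial\Omega$, and $q=g-g(w)$. Then $|q(y)|\le N_ga^s$. Write
\[
U-g(w)=U_1+U_2,\qquad U_1=P_H(q\1_{B_\ell(\zeta)}).
\]
The function $U_2$ is harmonic in $H$ and vanishes on $B_\ell(\zeta)\setminus H$. By \eqref{eq:U}, $|U_2|\le C(S+N_g)(|\cdot-y|+\ell)^s$. Lemma \ref{lem:exit} in $H\cap B_{\ell/2}(y)$ gives $|U_2(y)|\le C(S+N_g)a^s$.

We bound $U_1$ by Lemma \ref{lem:transfer}, with the origin moved to $\zeta$. For every point $v$ we have $|\phi(v')|\le b(v)$. So each $v\in\Gamma$ lies within $2b(v)$ of the boundary point $(v',\phi(v'))$, and $q/(CN_g)$ satisfies (a). There are two ways to satisfy the remaining hypotheses.

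First, we take the set $\Omega$ and $F=u-g(w)$. Here $|F|\le N_u(|\cdot-\zeta|+a)^s$. After dividing $q$ and $F$ by $C(N_g+N_u)$, the lemma gives $|U_1(y)|\le C(N_g+N_u)a^s$.

Second, we take the half-space $H'=w+H_{n_w}$ and $F=P_{H'}(q\1_{B_{2\ell}(w)})$. Since $|n_w-e_d|\le\eps$ and $|w-\zeta|\le a$, the set $H'$ coincides with $H$ in $B_\ell(\zeta)\setminus\Gamma$. By Lemma \ref{lem:graph}, all $v\in B_{2\ell}(w)\setminus\Omega$ satisfy $(v-w)\cdot n_w\le2\eps|v-w|$. Hence \eqref{eq:KMbound} gives
\[
\beta_{a,2\ell}(w)\le C\eps^s\log(2\ell/a)\le C.
\]
It follows that $|T_{h,2\ell}g(w)|\le CN_T$ for $h\ge a$. By Lemma \ref{lem:half} in $H'$, we get $|F|\le C(N_g+N_T)(|\cdot-\zeta|+a)^s$. Lemma \ref{lem:transfer} now gives $|U_1(y)|\le C(N_g+N_T)a^s$. This proves \eqref{eq:claim}.

\emph{Step 3: the term $\EE_x|U-g|(Y)$.} We have $U=g$ on $B_R\setminus H$. Four cases remain, and we estimate their contributions with \eqref{eq:Y} and \eqref{eq:U}.
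\begin{itemize}
\item If $|Y|\ge R/16$, then $|U-g|(Y)\le CN_g|Y|^s$, because $|U|\le CN_gR^s$. The contribution is at most $CN_gr^s$.
\item If $Y\in(H\setminus\Omega)\cap B_{4r}$, then $Y_d\le C\eps_{4r}r$, whether or not the scale $4r$ is flat. The contribution is at most $C(N_g+S\eps_{4r}^s)r^s$.
\item If $Y\in E_\ell$ and $\ell$ is not flat, the contribution of this scale is at most $C(S+N_g)r^s\le CN\eps_\ell^pr^s$.
\item For flat $\ell$ we use \eqref{eq:claim} and \eqref{eq:Zexit}. The term $t$ in \eqref{eq:claim} contributes at most $CNt^s$ in total.
\end{itemize}
The sets $Z_\ell$ lie in $(B_R\setminus B_r)\setminus\Omega$ and have bounded overlap, so $\sum_\ell M(Z_\ell)\le C\beta$. With \eqref{eq:sumeps} we conclude that
\[
\EE_x|U-g|(Y)\le Cr^s\big(N_g+(\theta+\beta^{s/p}+\beta)N\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\theta\le\theta_0$ be a small number, to be fixed in terms of $d,s_0,\lambda,\Lambda$, and let $A=(4/\theta)^{1/s_0}$. Constants $C_\theta$ may also depend on $\theta$ and $R_0$. We choose $\delta_0$ such that
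\[
10A\delta_0<1,\qquad\delta_0\big(1+\log(64/\theta)\big)\le\theta/4.
\]
Taking $R=2r$ in \eqref{eq:compat} and using \eqref{eq:sigma}, we see that $\rho\le5\delta_0<1/(2A)$ on $(0,R_0/2]$. For $z\in\partial\Omega\cap B_1$ put $R_z=(R_0(1-|z|)/A)^2$. Then $\sqrt{R_z}\le(1-|z|)/4$, and \eqref{eq:small} holds whenever
\begin{equation}\label{eq:range}
At\le r\le R/64,\qquad R\le R_z,\qquad\kappa(r)\le64\,\kappa(R)/\theta.
\end{equation}
In each part of the proof we normalize the bracket on the right-hand side to be at most $1$, and we assume \eqref{eq:normal}. By \eqref{eq:sigma}, $N_g\le2\kappa(t)$ for $t\le1$. By Lemma \ref{lem:half},
\begin{equation}\label{eq:Ttrivial}
|T_{a,b}g(z)|\le C\kappa(a)\log(2b/a)\qquad\text{for }0<a\le b\le1.
\end{equation}

\emph{Proof of \eqref{eq:nec}.} Let $z\in\partial\Omega\cap B_{1/2}$. Here $N_u\le C\kappa(t)$ whenever $R\le R_z$. Let $r<R\le R_z$ with $\kappa(r)\le2\kappa(R)$.

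Assume first that $\beta_{r,R}(z)\le\theta^{p/s_0}$. For $h\in[r,R/64]$ we apply Proposition \ref{prop:key} with $h$ in place of $r$, with $t=r/A$, and at $x=z+hn_z$. We get
\[
|T_{h,R}g(z)|\le C_\theta\kappa(r)+C\theta\sup_{r\le a\le R}|T_{a,R}g(z)|.
\]
By \eqref{eq:Ttrivial} this holds for all $h\in[r,R]$. For small $\theta$ it follows that $|T_{r,R}g(z)|\le C_\theta\kappa(r)$.

Now drop the assumption on $\beta$. Cut $[r,R)$ into dyadic intervals and group consecutive ones, closing a group as soon as its $\beta$-integral exceeds $\theta^{p/s_0}$. There are at most $1+C_\theta\beta_{r,R}(z)$ groups. In each group, \eqref{eq:Ttrivial} applies to the last interval, and the previous paragraph applies to the union of the others. Hence
\[
|T_{r,R}g(z)|\le C_\theta\kappa(r)\big(1+\beta_{r,R}(z)\big).
\]
For arbitrary $r<R\le R_z$, we cut $[r,R)$ at points where $\kappa$ takes the values $2^{-j}\kappa(r)$ and sum a geometric series. This gives the same bound. Scales between $R_z$ and $1$ are covered by \eqref{eq:Ttrivial}. This proves \eqref{eq:nec}.\smallskip

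\emph{Proof of \eqref{eq:suff}.} Here $N_T\le\kappa(t)$ and $S\le\kappa(t)(1+\beta)$. Fix $t_0\in(0,1)$ and put
\[
\cN=\sup\Big\{(1-|z|)^2\,\frac{N_{z,t}(u)}{\kappa(t)}:z\in\partial\Omega\cap B_1,\ t_0\le t\le1\Big\}\le\frac2{\sigma(t_0)}.
\]
Fix such $z$ and $t$, and write $\bar\kappa=(1-|z|)^{-2}\kappa(t)$. For $R\le R_z$ we have $N_u\le4\bar\kappa\cN$.

Let $At\le r\le R_z/64$. Take $R=2^kr$ with the smallest $k\ge6$ for which at least one of the conditions
\[
\beta_{r,R}(z)\ge1/\theta,\qquad\kappa(R)\le\theta\kappa(r),\qquad R>R_z/2
\]
holds. By minimality, \eqref{eq:range} is satisfied and $\beta\le C+1/\theta$. In the three cases we have, respectively,
\[
\frac{N_u}{1+\beta}\le4\theta\bar\kappa\cN,\qquad N_{z,R}(u)\le\theta\bar\kappa\cN,\qquad N_{z,R}(u)\le\frac4{R_z}\le C_\theta\bar\kappa.
\]
So Proposition \ref{prop:key} gives
\begin{equation}\label{eq:large}
|u(x)-g(z)|\le r^s\bar\kappa\,(C\theta\cN+C_\theta)\qquad\text{for }|x-z|\le r.
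\end{equation}
For $r>R_z/64$ this is trivial, as $|u|\le1$. Thus \eqref{eq:large} holds for all $r\ge At$.

Let $|x-z|<At$. If $2At>R_z$, then $|u(x)-g(z)|\le2\le C_\theta\bar\kappa t^s$. Otherwise $\rho(2At)<1/(2A)$, and $\Omega\cap B_{2At}(z)$ lies in $\{(y-z)\cdot n_z>-t\}$. We use \eqref{eq:normal} and Lemma \ref{lem:exit} in this set, with $a=|x-z|+t$ and $\ell=3At$. At exit points in $B_{2At}(z)$ we have $u=g$, and at the others we have \eqref{eq:large}. This yields
\[
|u(x)-g(z)|\le(|x-z|+t)^s\,\bar\kappa\,(C\theta\cN+C_\theta),
\]
where $C$ does not depend on $A$. Altogether $\cN\le C\theta\cN+C_\theta$.

We now fix $\theta$ so small that this inequality and the one in the first part can be absorbed. From here on $C$ may depend on $R_0$. The bound $\cN\le C$ does not depend on $t_0$. Taking $t=|y-z|\wedge1$, we find
\[
|u(y)-g(z)|\le C\sigma(|y-z|)\qquad\text{for }z\in\partial\Omega\cap B_{3/4},\ y\ne z.
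\]
Finally let $x\in\Omega\cap B_{1/2}$ and $a=d_x\wedge\frac18$. If $d_x\le\frac18$, let $b$ be the value of $g$ at a boundary point nearest to $x$. Otherwise let $b=0$. Then $|u(y)-b|\le C\sigma(|y-x|+a)$ on $\R^d$. This gives $|u(x)-u(y)|\le C\sigma(|x-y|)$ for $|x-y|\ge a/2$. The function $v=(u-b)\1_{B_{2a}(x)}$ satisfies $|v|\le C\sigma(a)$ and, by \eqref{eq:moment}, $|Lv|\le C\sigma(a)a^{-2s}$ in $B_a(x)$. For $|x-y|<a/2$, Lemma \ref{lem:interior} gives
\[
|u(x)-u(y)|\le C\kappa(a)|x-y|^s\le C\sigma(|x-y|).
\]
This proves \eqref{eq:suff}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:global}]
We may assume that $g\in C^\sigma(\Omega^c)$, since otherwise both sides are infinite. By Lemma \ref{lem:repr}, $u=P_\Omega g$. For every ball of radius $2$ we thus have $\|u\|_*\le C\sup|g|$ and $[g]_\sigma\le2[g]_{C^\sigma(\Omega^c)}$. We apply Theorem \ref{th:main} in all these balls. Pairs of points with $|x-y|\ge1/2$ are controlled by $\sup|g|$. For $x\in\Omega$ and $y\notin\Omega$ we insert a boundary point on the segment between them. This proves the equivalence of the norms.

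Under the interior property, \eqref{eq:W} and Lemma \ref{lem:layer} give $\beta_{\ell,2\ell}(z)\le C\Phi(\rho(2\ell))$. By \eqref{eq:dini} this is summable over dyadic $\ell\le1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:modulus}]
Since $g$ is bounded on $\Omega^c\cap\overline{B_2}$, we may assume, after multiplying by a constant, that $\omega=1$ on $[1,\infty)$. Choose $R_0$ with $\Phi(\rho(R_0))\le s\delta_0/2$. In the definition of $\sigma_0$ we replace $\Phi(\rho)$ by $\Phi(\rho)\1_{(0,R_0)}$, which changes $\sigma_0$ on $(0,1]$ by a bounded factor. Then $s/2\le t\sigma_0'(t)/\sigma_0(t)\le s$ almost everywhere. Put
\[
\sigma(t)=\sigma_0(t)\int_t^\infty\omega(h)\frac{\sigma_0'(h)}{\sigma_0(h)^2}\dd h=\int_1^\infty\omega\big(\sigma_0^{-1}(v\sigma_0(t))\big)\frac{\mathrm{d}v}{v^2}.
\]
The second formula shows that $\sigma$ is nondecreasing, $\sigma\ge\omega$, and $\sigma(1)=1$. The first shows that $\sigma/\sigma_0$ is nonincreasing. So $\sigma$ is admissible and \eqref{eq:compat} holds. We extend $g$ as in Section \ref{sec:prelim}. Then $[g]_\sigma\le4$, and by \eqref{eq:KMbound}
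\[
|T_{r,R}g(z)|\le C\int_r^\infty\frac{\omega(h)}{h^{1+s}}\dd h\le C\kappa(r).
\]
By \eqref{eq:suff}, $u\in C^\sigma(\overline\Omega\cap B_{1/2})$. On $(0,1]$, $\sigma$ is bounded by the modulus in the statement.
\end{proof}

\section{Examples}\label{sec:ex}

In this section $L=(-\Delta)^s$ with $s<1$, so that $K_n$ and $M_n$ are given by \eqref{eq:explicit}, and $\sigma(t)=t^s$. The domains are convex, and the data belong to $C^s(\R^d)$, so they need not be extended. Constants may depend on $s$ and $g$. By Theorem \ref{th:main}, $u\in C^s(\overline\Omega)$ if and only if $\Theta_\sigma(g;\R^d)<\infty$.

\begin{proof}[Proof of Proposition \ref{prop:radial}]
We have $|\nabla g(y)|\le C|y|^{s-1}$ and $g\in C^s(\R^d)$. Since $\Omega\subset z+H_{n_z}$,
\[
\beta_{r,R}(z)=c\int_{B_R\setminus B_r}\Big(\frac12-\1_\Omega(z+y)\Big)\frac{\mathrm{d}y}{|y|^d}.
\]
Since $g$ is radial, $\int_{B_R\setminus B_r}g\dd K_n=c'\int_r^R\iota(h)h^{-1}\dd h$ for every $n$. So the stated condition says that $|T_{r,R}g(0)|\le C(1+\beta_{r,R}(0))$, and it is necessary.

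To see that it is sufficient, let $z\in\partial\Omega\setminus\{0\}$. For $|y|<2|z|$ we have $|g(z+y)-g(z)|\le C|z|^{s-1}|y|$. This region contributes a bounded amount to $T_{r,R}g(z)$, so we may assume that $r\ge2|z|$. From $|g(z+y)-g(z)-g(y)|\le C|z|^s$ and \eqref{eq:KMbound} we get $|T_{r,R}g(z)-T_{r,R}g(0)|\le C$. Translating the function $|y|^{-d}\1_{B_R\setminus B_r}$ by $z$ changes it by at most $C|z|/r$ in $L^1$. Hence $|\beta_{r,R}(z)-\beta_{r,R}(0)|\le C$, and the condition at $0$ implies the condition at $z$.
\end{proof}

We finish with the sign-changing datum from the last example of \cite{Gru25}, whose $C^s$ regularity is stated there without proof.

\begin{example}
Let $d\ge2$ and $\Omega=B_1$. Let $g(y)=\varphi(y_2)$ in $B_4$, cut off smoothly outside, where $\varphi(t)=t|t|^{s-1}$. Let $z\in\partial B_1$ and $a=|z_2|$. For $|y|<a/2$ we have $|g(z+y)-g(z)|\le Ca^{s-1}|y|$, so this region contributes a bounded amount to $T_{r,R}g(z)$. The vector $e=e_2-z_2z$ is orthogonal to $n_z=-z$, and
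\[
|g(z+y)-g(z)-\varphi(y\cdot e)|\le Ca^s\qquad\text{for }|y|\le1.
\]
By symmetry, $\varphi(y\cdot e)$ integrates to zero against $K_{n_z}$ over every annulus. By \eqref{eq:KMbound}, the error $Ca^s$ contributes a bounded amount on $\{|y|\ge a/2\}$. Thus $T_{r,R}g$ is bounded and $u\in C^s(\overline{B_1})$.

For the datum $|g|$, in contrast, $T_{r,1}|g|(e_1)=c\log(1/r)$, while $\beta$ is bounded. The corresponding solution is therefore not in $C^s(\overline{B_1})$.
\end{example}

\begin{thebibliography}{AMM10}

\bibitem[AMM10]{AMM10} M. Arsenovi\'c, V. Manojlovi\'c, and M. Mateljevi\'c, \emph{Lipschitz-type spaces and harmonic mappings in the space}, Ann. Acad. Sci. Fenn. Math. 35 (2010), 379--387.

\bibitem[AR20]{AR20} A. Audrito and X. Ros-Oton, \emph{The Dirichlet problem for nonlocal elliptic operators with $C^{0,\alpha}$ exterior data}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1910.10066.

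\bibitem[Ber96]{Ber96} J. Bertoin, \emph{L\'evy processes}, Cambridge University Press, 1996.

\bibitem[BGR15]{BGR15} K. Bogdan, T. Grzywny, and M. Ryznar, \emph{Barriers, exit time and survival probability for unimodal L\'evy processes}, Probab. Theory Related Fields 162 (2015); arXiv:1307.0270.

\bibitem[CFR26]{CFR26} R. Colombo, X. Fern\'andez-Real, and X. Ros-Oton, \emph{The fractional Laplacian in Lipschitz domains: Dahlberg's Theorem and $L^2$-solvability}, arXiv:2607.14909.

\bibitem[FR24]{FR24} X. Fern\'andez-Real and X. Ros-Oton, \emph{Integro-differential elliptic equations}, Birkh\"auser, 2024.

\bibitem[Gru24]{Gru24} F. Grube, \emph{Boundary regularity and Hopf lemma for nondegenerate stable operators}, arXiv:2410.00829.

\bibitem[Gru25]{Gru25} F. Grube, \emph{The inhomogeneous fractional Dirichlet problem}, arXiv:2510.01055.

\bibitem[GR26]{GR26} F. Grube and X. Ros-Oton, \emph{Boundary regularity for general elliptic operators of order $2s$}, arXiv:2605.18711.

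\bibitem[KLW26]{KLW26} M. Kim, S.-C. Lee, and M. Weidner, \emph{Capacitary estimates for solutions to nonlocal Dirichlet problems}, arXiv:2608.09503.

\bibitem[KSV12]{KSV12} P. Kim, R. Song, and Z. Vondra\v{c}ek, \emph{Minimal thinness for subordinate Brownian motion in half-space}, Ann. Inst. Fourier 62 (2012); arXiv:1010.0662.

\bibitem[RS14]{RS14} X. Ros-Oton and J. Serra, \emph{The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl. 101 (2014), 275--302.

\bibitem[RS16]{RS16} X. Ros-Oton and J. Serra, \emph{Regularity theory for general stable operators}, J. Differential Equations 260 (2016), 8675--8715.

\bibitem[Sil80]{Sil80} M. L. Silverstein, \emph{Classification of coharmonic and coinvariant functions for a L\'evy process}, Ann. Probab. 8 (1980), 539--575.

\bibitem[Sim97]{Sim97} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

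\end{thebibliography}

\end{document}
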